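# Boundaries with comeagre orbits for automorphism groups of Hrushovski constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automorphism groups of Hrushovski's generic structures are known to be non-amenable, that is, to have a non-trivial boundary. We construct continuum many faithful metrizable boundaries whose product is again a boundary. This covers the rational, irrational, collapsed and ω-categorical constructions, and implies that every amenable subgroup has infinitely many orbits on single vertices. Under free amalgamation each of our metrizable boundaries has a comeagre orbit. This answers a question of Tsankov affirmatively for the ab initio and ω-categorical Hrushovski graphs. We also construct a faithful minimal flow with exactly one invariant probability measure.

## 1. Introduction

### Previous results

Ghadernezhad, Khalilian and Pourmahdian [GKP] proved that Aut(M) is not amenable when M is a collapsed or uncollapsed Hrushovski generic structure with rational coefficient. They did so by finding one pair A ≤ B for which Moore's convex Ramsey property fails. Etesami and Ghadernezhad [EG] extended this method to irrational coefficients.

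The strongest results I know are due to Evans, Hubička and Nešetřil [EHN], who use the flow of orientations of a sparse graph. They prove a general non-amenability theorem. They show that the ω-categorical Hrushovski graph $M_F$ has no ω-categorical expansion with amenable automorphism group, the obstruction being infinitely many orbits on *pairs*. They also show, for $M_F$ and the ab initio graph $M_0$, that all orbits in every minimal flow of orientations are meagre. Their concluding remarks record the following question.

> **Question (Tsankov).** Does Aut(M) have a non-trivial metrizable minimal flow with a comeagre orbit?

Sullivan [S] states the question for $M_F$, $M_0$ and a simplified graph $M_1$. He gives a partial answer in the negative direction: all orbits in minimal flows of linear orders on $M_1$ are meagre.

### Setting

Fix an integer $r\ge2$ and a real number $\alpha>1/(r-1)$. An *r-graph* is an r-uniform hypergraph, and subsets carry the induced structure. For a finite r-graph A, let $e(A)$ be its number of edges, $\Delta(A)$ its maximum degree, and
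$$\delta(A)=\alpha|A|-e(A).$$
For $A\subseteq B$, the relation $A\le B$ ("A is closed in B") has one of two fixed meanings. Either $\delta(S)\ge\delta(A)$ whenever $A\subsetneq S\subseteq B$ (the *weak* case), or $\delta(S)>\delta(A)$ for all such S (the *strict* case).

An edge is *pendant* if at least $r-1$ of its vertices have degree one. *Adding a pendant edge* means adding an edge made of one old vertex and $r-1$ new vertices.

**Definition.** A class $(\mathcal K,\le)$ of finite r-graphs is a *Hrushovski class* if:

* **(H1)** It is closed under isomorphism and induced subgraphs, it has amalgamation for closed embeddings, and $\emptyset\le A$ for all $A\in\mathcal K$.
* **(H2)** It contains the one-vertex r-graph, and is closed under disjoint unions and under adding pendant edges.
* **(H3)** For some constant C, every minimal non-member W satisfies $\delta(W)\le C(\Delta(W)+\log|W|)$.

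Section 2 checks these conditions for the ab initio classes, the ω-categorical classes with logarithmic control function, and the collapsed classes, including that of Hrushovski's strongly minimal set.

Throughout, M is the generic structure of a Hrushovski class and $G=\operatorname{Aut}(M)$. Let $\Omega$ be the set of vertices of M that lie in no finite set with $\delta=0$. Thus $\Omega=M$ in the strict case and whenever α is irrational.

A *subshift* is a non-empty closed invariant subset of $\{0,1\}^\Omega$, where $gx=x\circ g^{-1}$. A *boundary* is a minimal strongly proximal flow. Equivalently, a flow Y is a boundary if
$$\sup_{g\in G}\nu(gU)=1\quad\text{for every Radon probability measure }\nu\text{ and non-empty open }U\subseteq Y. \tag{1}$$
A group is non-amenable exactly when it has a boundary with more than one point.

### New results

**Theorem A.** *There are subshifts $X_\tau$, for $\tau\in\{0,1\}^{\mathbb N}$, with the following properties.*

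1. *G acts faithfully on each $X_\tau$, and the whole product $\prod_\tau X_\tau$ is a boundary. In particular the $X_\tau$ are pairwise non-isomorphic boundaries.*
2. *If $\mathcal K$ has free amalgamation, each $X_\tau$ has a comeagre orbit.*

So Tsankov's question has a positive answer for $M_F$ and $M_0$, and the flows can be chosen to witness non-amenability. The graph $M_1$ uses a different notion of closed set and is not treated here.

**Corollary B.**

1. *Every amenable subgroup of G has infinitely many orbits on each G-orbit in Ω.*
2. *Let $A\in\mathcal K$ with $\delta(A)>0$, and let $k\ge2$. There is a k-colouring χ of the closed embeddings $A\to M$ such that, for each $\varepsilon>0$, some $B\in\mathcal K$ has the following property. For every finitely supported probability measure π on the closed embeddings $B\to M$ and every colour i, some closed embedding $\eta:A\to B$ satisfies*
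$$\pi\{f:\chi(f\circ\eta)=i\}>1-\varepsilon .$$

Part 1 improves pairs to vertices. In particular, no expansion of M with finitely many vertex orbits has an amenable automorphism group. Part 2 says that the convex Ramsey property fails at every A of positive predimension, for any number of colours, by the largest possible margin.

The last theorem shows that non-amenability is nevertheless not witnessed by every faithful minimal flow.

**Theorem C.** *There is a faithful minimal subshift with exactly one invariant probability measure. If $\mathcal K$ has free amalgamation, it has an orbit that is both comeagre and of measure one.*

### Method

We build finite structures, called blocks, containing many marked copies of a given A. Closed copies of blocks in M overlap so little that constraints can be imposed on all of them at once.

Several ingredients have known sources. The use of orientations comes from [EHN], and almost constant colourings appear in [GKP]. Satisfying constraints by peeling is familiar from lower bounds for random constraint problems [BGMT]. The hierarchy of constraints follows classical constructions of strictly ergodic subshifts [HK].

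## 2. Preliminaries

We use the following standard facts; see [BS, W, EHN].

* δ is submodular, ≤ is transitive, and intersections of closed sets are closed.
* Every finite subset of M lies in a finite closed set, and every member of $\mathcal K$ has a closed copy in M.
* Isomorphisms between finite closed subsets of M extend to elements of G.

From now on, closed subsets of M are finite. Write $G_{(A)}$ for the pointwise stabilizer of A. Embedding a free amalgam in M gives:

**(FA)** If $\mathcal K$ has free amalgamation and $A\subseteq D,D'$ are closed, then some $g\in G_{(A)}$ satisfies $gD\cap D'=A$.

We also need the following consequence of $(r-1)\alpha>1$:

**(P)** After a pendant edge is added, deleting the new vertices from any set that contains one of them strictly decreases δ.

**Lemma 1.** *Ω is non-empty and G acts faithfully on it.*

*Proof.* If D is closed and $\delta(W)=0$, then $\delta(D\cap W)\le\delta(D)+\delta(W)-\delta(D\cup W)\le0$. So each vertex of $D\setminus\Omega$ lies in a subset of D with $\delta=0$.

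Let $g\in G$ and $z\in M$. Take a closed set containing z and gz, add a pendant edge e at z, and realize the result as a closed subset of M. By (P), the new vertices lie in Ω. If g fixes Ω pointwise, then ge is an edge of this closed set containing the new vertices. Hence $ge=e$ and $gz=z$. ∎

### The standard examples

In each example, (H1) is part of the standard construction.

**Ab initio classes.** Take all r-graphs whose subsets have $\delta\ge0$, with weak ≤. This class has free amalgamation. Condition (H2) follows from (P), and minimal non-members have $\delta<0$. The case $r=\alpha=2$ gives $M_0$.

**ω-categorical classes.** Require $\delta(S)\ge F(|S|)$ for all non-empty subsets S, with strict ≤. Here F is positive, increasing and unbounded, with $F(n)=O(\log n)$. As usual, F is chosen so that the class has free amalgamation, contains an edge, and has all single vertices closed. Free amalgamation over ∅ or over a vertex gives (H2). A minimal non-member has $\delta(W)<F(|W|)$, which gives (H3). This includes $M_F$.

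**Collapsed classes** [H]. Write $\delta(Y/X)=\delta(X\cup Y)-\delta(X)$. A non-empty set Y disjoint from X is *0-algebraic* over X if $\delta(Y/X)=0$ and $\delta(Y'/X)>0$ for $\emptyset\ne Y'\subsetneq Y$. It is *minimally* 0-algebraic if it is not 0-algebraic over a proper subset of X. For minimal pairs with $X\neq\emptyset$, one restricts the ab initio class by allowing at most $\mu(X,Y)$ disjoint copies of Y over X. Here μ is an integer-valued function with $\mu(X,Y)\ge\delta(X)$, chosen so that amalgamation holds. The strongly minimal set has $r=3$ and $\alpha=1$.

Consider a violation $W=X\cup Y_1\cup\dots\cup Y_k$ with $k>\mu(X,Y)$. By minimality, each vertex of X lies in an edge of $X\cup Y_i$ that meets $Y_i$. So each vertex of X has degree at least k, and
$$\delta(W)\le\delta(X)<k\le\Delta(W).$$
This gives (H3).

Each $X\cup Y_i$ is connected, since otherwise $\delta(Y_i/X)$ would be a sum of positive terms. Hence violations are connected, and the class is closed under disjoint unions.

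Finally, suppose that adding a pendant edge creates a violation. If X contains a new vertex, then $k\le1$, whereas (P) gives $\mu(X,Y)\ge\delta(X)>0$ and so $k\geq 2$. Otherwise some $Y_i$ contains a new vertex, and its old part $Y'$ has $\delta(Y'/X)<0$ by (P). Both cases are impossible, so (H2) holds.

## 3. Construction of blocks

A *cycle* of length $l\ge2$ consists of distinct vertices $v_i$ and distinct edges $e_i$, indexed by $\mathbb Z/l$, with $v_i,v_{i+1}\in e_i$. The *girth* is the least length of a cycle. An r-graph without cycles can be built from any one of its vertices by adding isolated vertices and pendant edges. In an r-graph of maximum degree at most $\Delta\geq 1$, a ball of radius j has at most $(r\Delta)^j$ vertices.

Fix β with $1/(r-1)<\beta<\alpha$, put $c_0=\alpha-\beta$, and fix an integer $\Delta_0>2r\alpha$.

**Lemma 2.**

(a) *There is $\theta>0$ such that, for all large l, every non-empty r-graph S of girth at least l with $|S|\le2^{\theta l}$ satisfies $e(S)\le\beta(|S|-1)$.*

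(b) *For every $m\ge3$ there is an r-graph E on $2r(r\Delta_0)^m$ vertices, with girth at least m, $\Delta(E)\le\Delta_0$ and $\delta(E)<0$.*

*Proof.* (a) Fix β′ with $1/(r-1)<\beta'<\beta$. Put $v=|S|$ and suppose $e(S)>\beta(v-1)$. Then S has a cycle, so $v\ge l$, and $e(S)\ge\beta'v$ for large l.

Keep exactly $\lceil\beta'v\rceil$ edges. The vertex–edge incidence graph then has at most $(2+\beta')v$ nodes, girth at least 2l, and average degree at least $d'=2r\beta'/(1+\beta')>2$. By the Moore bound of Alon, Hoory and Linial [AHL], a graph with this girth and average degree has at least $(d'-1)^{l-1}$ nodes. So any $\theta>0$ with $2^\theta<d'-1$ works.

(b) This is the usual greedy argument. Take E edge-maximal subject to the girth and degree conditions. There are no r vertices of degree less than $\Delta_0$ at pairwise distance greater than m, since they could be joined by a new edge. So the vertices of degree less than $\Delta_0$ are covered by $r-1$ balls of radius m. At least half of the vertices therefore have degree $\Delta_0$, and $e(E)\ge\Delta_0|E|/(2r)>\alpha|E|$. ∎

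**Lemma 3.** *For each non-empty $A\in\mathcal K$ there are $c>0$ and Δ with the following property. For every integer $b\ge1$ and all sufficiently large m, there is $B\in\mathcal K$ containing $N=m^b$ disjoint closed copies $A^1,\dots,A^N$ of A, called cells, such that:*

* **(B1)** *B is connected and has no pendant edge, $\Delta(B)\le\Delta$, and $\delta(B)\le m^2$.*
* **(B2)** *If $R\subsetneq B$ is connected and $0<\delta(R)\le\delta(B)$, then $\delta(R)\ge c|R|$.*
* **(B3)** *Every automorphism of B fixes every cell pointwise.*
* **(B4)** *If $R\subseteq B$ is connected, has no pendant edge, and $2\le|R|<\lfloor\sqrt m\rfloor-1$, then R lies in a cell.*

*Proof.* Put
$$d=\Delta_0+2,\qquad \gamma=d|A|-\delta(A)>0,\qquad T=m^2+N\gamma,\qquad L=\lfloor\sqrt m\rfloor .$$
Let $\Delta=\Delta(A)+d$. Choose $c>0$ with $c\le c_0/(1+|A|)$ and with $c\le\delta(R)/|R|$ for all $R\subseteq A$ such that $\delta(R)>0$. Since T is polynomial in m, we may assume $T/c_0+1\le2^{\theta L}$.

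*Step 1: the skeleton.* Take E from Lemma 2(b). Let $P\subseteq E$ be inclusion-minimal subject to $|P|>T/c_0$ and $\delta(P)\le T$. The set E itself satisfies both conditions.

By Lemma 2(a), every $S\subseteq E$ with $|S|\le 2^{\theta m}$ has $\delta(S)\ge c_0|S|$. Hence $|P|>2^{\theta m}$. By minimality,
$$\delta(S)>T\ge\delta(P)\qquad\text{whenever }S\subsetneq P\text{ and }|S|>T/c_0. \tag{2}$$
Deleting one vertex from P shows that $\delta(P)>T-\Delta_0$. In particular all subsets of P have $\delta\ge0$.

Also P is connected. Otherwise split it into two non-empty unions of components. The larger has $\delta>T$ by (2) and the other has $\delta\ge0$, contradicting $\delta(P)\le T$.

*Step 2: attaching the cells.* Take N disjoint copies $A^i$ of A, disjoint from P. List all their vertices as $v_1,\dots,v_s$ and call them *marked*. Assign to each $v_j$ its own $d(r-1)$ vertices of P, called its *anchors*.

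We require any two anchors to be at distance greater than $L+1$ in P, except for $s-1$ disjoint pairs. The j-th pair consists of an anchor of $v_j$ and an anchor of $v_{j+1}$. Its distance is L if $j=1$, and $L+1$ if $j>1$.

Such anchors exist. Balls of radius 4L have $2^{O(\sqrt m)}$ vertices, while $|P|>2^{\theta m}$. So we can greedily choose the required polynomial number of centres at pairwise distance greater than 4L. Use each centre either as a single anchor or as one member of an exceptional pair. Since P is connected, a partner at the required distance exists.

For each $v_j$, partition its anchors into d sets of size $r-1$, and join each set to $v_j$ by an *attaching edge*. Let B be the resulting r-graph on $P\cup\bigcup_iA^i$. It is connected, $\Delta(B)\le\Delta$, $\log|B|=O(m)$, and
$$m^2-\Delta_0<\delta(B)=\delta(P)-N\gamma\le m^2 .$$

Form $B^*$ by discarding the edges inside cells and identifying all marked vertices to one vertex $*$. Each anchor lies in only one attaching edge. So a cycle of $B^*$ that uses an attaching edge contains a path in P between distinct anchors. Hence $B^*$ has girth at least L.

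*Step 3: predimensions.* For $S\subseteq B$ put $S_0=S\cap P$. Call S *small* if $|S_0|\le T/c_0$, and *large* otherwise.

If S is small, apply Lemma 2(a) to $S_0\cup\{*\}\subseteq B^*$. It shows that at most $\beta|S_0|$ edges of S are not contained in cells. Thus
$$\delta(S)\ge c_0|S_0|+\sum_i\delta(S\cap A^i)\qquad(S\text{ small}). \tag{3}$$

Since $d>\alpha$, the function $R\mapsto\delta(R)-d|R|$ strictly decreases when a vertex is added. Together with (2), this gives
$$\delta(S)\ge\delta(S_0)+\sum_i\bigl(\delta(S\cap A^i)-d|S\cap A^i|\bigr)>\delta(B)\qquad(S\ne B\text{ large}). \tag{4}$$

For large m we have $\delta(B)>\delta(A)$, so (3) and (4) show that each cell is closed in B. In the strict case this uses that non-empty subsets of A have positive δ. By (4) and (P), B has no pendant edge. This proves (B1).

Suppose R is small, connected and meets P. Every cell that meets R has an anchor in R, so $|R|\le(1+|A|)|R\cap P|$. By (3),
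$$\delta(R)\ge c|R|. \tag{5}$$
A set R as in (B2) is small by (4). Either it meets P and (5) applies, or it lies in a cell and the choice of c applies. This proves (B2).

*Step 4: local structure and membership in $\mathcal K$.* Let $R\subseteq B$ with $|R|<L-1$. The image of R in $B^*$, together with $*$, has no cycle. Building it up from $*$ shows that R is obtained from $R\setminus P$ by adding isolated vertices and pendant edges. Since $R\setminus P$ is a disjoint union of subgraphs of A, (H2) gives $R\in\mathcal K$. If R is also connected, meets P and has at least two vertices, then the last step adds a pendant edge. This proves (B4).

Suppose $B\notin\mathcal K$, and let $W\subseteq B$ be a minimal non-member. Then W is connected by (H2), it meets P, and $|W|\ge L-1$. If W is small, then $\delta(W)\ge c|W|$ by (5). If W is large, then $\delta(W)>m^2-\Delta_0$, while $\log|W|=O(m)$. For large m, both contradict (H3).

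*Step 5: rigidity.* Marked vertices have degree at least $\Delta_0+2$, and vertices of P have degree at most $\Delta_0+1$. So an automorphism of B preserves P, its metric, and the relation "is an anchor of".

The least distance in P between anchors of two distinct marked vertices is L for $\{v_1,v_2\}$, is $L+1$ for the other consecutive pairs, and is larger for all remaining pairs. Since $s\ge3$, every $v_j$ is fixed. This proves (B3). ∎

## 4. Blocks in M overlap very little

Consider triples $(A,p,\sigma)$, where $A\subseteq M$ is closed and meets Ω, $p\in\{0,1\}^{A\cap\Omega}$, and σ is a finite binary string. Fix a list $(A_n,p_n,\sigma_n)_{n\ge1}$ in which every such triple occurs infinitely often.

We choose structures $B_n$ recursively. Take constants $c_n,\Delta_n$ for $A_n$ from Lemma 3, decreasing $c_n$ so that $c_n\le c_{n-1}$. Given m, let ρ be the least positive integer with
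$$\bigl(1+c_n/(2\alpha)\bigr)^{\rho}>m^2/c_n,\qquad\text{and put}\qquad t=\lceil4m^2/c_n\rceil\,(r\Delta_n)^{\rho}.$$
Since $\rho=O(\log m)$, there is b with $t\le m^{b-1}$ for all large m. Apply Lemma 3 with this b and a large $m=m_n$. This gives $B_n$, with parameters $N_n,\rho_n,t_n$.

Because $t_n\le N_n/m_n$ and $\log N_n=b\log m_n$, we can take $m_n$ so large that
$$N_n\ge4nt_n,\qquad 2^{|A_n|+1}(2N_n)^{4t_n|A_n|}<\exp(2N_n/n^2). \tag{6}$$
For $n>1$ we also require $\rho_n\ge\rho_{n-1}$ and $|B_{n-1}|<\lfloor\sqrt{m_n}\rfloor-1$. In particular the sizes $|B_n|$ strictly increase.

A *block of level n* is a closed copy B of $B_n$ in M. Write $t_B=t_n$. The cells give closed embeddings $\varphi_{B,i}:A_n\to B$ for $i\le N_n$, each of which extends to an element of G. By (B3), they do not depend on the choice of isomorphism $B_n\to B$. Hence $\varphi_{gB,i}=g\circ\varphi_{B,i}$ for all $g\in G$.

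**Lemma 4.** *Let B be a block of level n.*

(a) *Every block properly contained in B lies in a cell of B.*

(b) *Let $S\subsetneq B$ be closed. The components of S that meet Ω have at most $\delta(B)/c_n\le t_n$ vertices in total. Every connected $R\subseteq S$ that meets Ω satisfies $\delta(R)\ge c_n|R|$.*

*Proof.* (a) Such a block has lower level, so (B1) and (B4) apply.

(b) A component Q that meets Ω has $0<\delta(Q)\le\delta(S)\le\delta(B)$. So $c_n|Q|\le\delta(Q)$ by (B2), and summing gives the first claim. For the second, use (B2) if $\delta(R)\le\delta(B)$. Otherwise $\delta(R)>\delta(B)\ge c_n|R|$ by the first claim. ∎

**Lemma 5 (peeling).** *Let $\mathcal B$ be a finite non-empty family of blocks, none containing another. Then some $B\in\mathcal B$ has at most $2t_B$ vertices of Ω in common with the union of the other members.*

*Proof.* Work in the finite r-graph $\bigcup\mathcal B$. Any k of its edges cover at least $k/\alpha$ vertices. By the max-flow min-cut theorem, there are weights $w(e,v)\ge0$, for $v\in e$, with
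$$\sum_{v\in e}w(e,v)=1,\qquad\sum_{e\ni v}w(e,v)\le\alpha .$$
For $v\in S$ put $\ell_S(v)=\alpha-\sum_{e:\,v\in e\subseteq S}w(e,v)$. Then
$$0\le\ell_S\le\alpha,\qquad\sum_{v\in S}\ell_S(v)=\delta(S),\qquad\ell_{S\cap S'}\le\ell_S+\ell_{S'}\ \text{ on }S\cap S'.$$

Let $B\in\mathcal B$ have level n. Let $I(B)$ be the set of $v\in B\cap\Omega$ such that $\ell_B(u)\le c_n/4$ for all u within distance $\rho_n$ of v in B. Put $J(B)=(B\cap\Omega)\setminus I(B)$. At most $4m_n^2/c_n$ vertices have $\ell_B>c_n/4$, so $|J(B)|\le t_B$.

*The sets $I(B)$ are pairwise disjoint.* Suppose $v\in I(B)\cap I(B')$, where $B\ne B'$ have levels $n\le n'$. The set $S=B\cap B'$ is a closed proper subset of B. Let $R_j$ be the ball of radius j about v in S. It is connected and meets Ω.

Let $j\le\rho_n$. Since $c_{n'}\le c_n$ and $\rho_{n'}\ge\rho_n$, each $u\in R_j$ has $\ell_S(u)\le c_n/2$. All edges of S through u lie in $R_{j+1}$, so $\ell_{R_{j+1}}(u)=\ell_S(u)$. Lemma 4(b) now gives
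$$c_n|R_j|\le\delta(R_{j+1})\le\frac{c_n}{2}|R_j|+\alpha\bigl(|R_{j+1}|-|R_j|\bigr).$$
Thus $|R_{j+1}|\ge(1+c_n/(2\alpha))|R_j|$. It follows that $|R_{\rho_n}|>m_n^2/c_n\ge\delta(B)/c_n$, contrary to Lemma 4(b).

Now put $J=\bigcup_BJ(B)$. By disjointness,
$$\sum_B|I(B)\cap J|\le|J|\le\sum_Bt_B.$$
Choose B with $|I(B)\cap J|\le t_B$. A vertex of $B\cap\Omega$ that lies in another member belongs to $J(B)$ or to $I(B)\cap J$. There are at most $2t_B$ such vertices. ∎

## 5. Subshifts defined by codes

A *pattern* on a finite set $D\subseteq M$ is a function $D\cap\Omega\to\{0,1\}$. Restrictions and compositions of patterns are always understood on Ω.

A *code of level n* is a set $\mathcal C_n$ of words of length $N_n$ whose letters are patterns on $A_n$. Suppose a code is given at each level. We say that x *satisfies* a block B of level n if
$$(x\circ\varphi_{B,i})_{i\le N_n}\in\mathcal C_n .$$
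Let X be the set of all $x\in\{0,1\}^\Omega$ that satisfy every block. It is compact and G-invariant.

A pattern on D is *legal* if it satisfies all blocks contained in D. This notion is G-invariant. Let $\Lambda_n$ be the set of legal patterns on $A_n$. Blocks inside $A_n$ have level less than n, so $\Lambda_n$ depends only on the earlier codes. We may therefore choose codes recursively.

Call $\mathcal C_n$ *flexible* if, for every word in $\Lambda_n^{N_n}$ and every set of at most $4t_n$ positions, some word in $\mathcal C_n\cap\Lambda_n^{N_n}$ agrees with it in those positions. The *full code*, which consists of all words, is flexible.

**Lemma 6 (extension).** *Suppose all the codes are flexible. Let each of $D,D'$ be a closed set or a single vertex. Any legal patterns on D and D′ that agree on $D\cap D'$ have a common extension in X.*

*Proof.* By compactness, it suffices to find a common extension satisfying a given finite family $\mathcal F$ of blocks. We may assume that every block contained in a member of $\mathcal F$ belongs to $\mathcal F$. We use induction on $|\mathcal F|$.

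If every member lies in D or in D′, any common extension works. Otherwise let $\mathcal B$ consist of the inclusion-maximal members of $\mathcal F$ that lie in neither D nor D′. Choose $B\in\mathcal B$ by Lemma 5.

Call a cell of B *touched* if it shares a vertex of Ω with D, with D′, or with another member of $\mathcal B$. By Lemma 4(b), each of D and D′ contains at most $t_B$ vertices of $B\cap\Omega$. So at most $4t_B$ cells are touched.

By induction, some common extension x satisfies $\mathcal F\setminus\{B\}$. In particular x is legal on every cell of B. By flexibility, we can change x on the untouched cells so that it satisfies B and remains legal on every cell.

This changes nothing on D, on D′, or on the other members of $\mathcal B$, so all blocks inside these sets remain satisfied. Any other member of $\mathcal F\setminus\{B\}$ is properly contained in B. By Lemma 4(a) it lies in a cell, so it is satisfied too. ∎

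For closed sets $A\subseteq D$ and a legal pattern q on D, define the open set
$$O(A,D,q)=\{x\in X:\ x|_A\ne q|_A,\ \text{ or }\ (x\circ g)|_D=q\text{ for some }g\in G_{(A)}\}.$$

**Proposition 7.** *If all the codes are flexible, then X is a subshift on which G acts faithfully. If $\mathcal K$ also has free amalgamation, then the intersection of all the sets $O(A,D,q)$ is a comeagre orbit.*

*Proof.* By Lemma 6, the values at any two distinct vertices of Ω can be prescribed freely. So X is non-empty, and the action is faithful by Lemma 1.

Assume free amalgamation. We first show that $O(A,D,q)$ is dense. Consider a basic open set given by a legal pattern p on a closed set $D'\supseteq A$. We may assume $p|_A=q|_A$. Take g as in (FA). By Lemma 6, the patterns p on D′ and $q\circ g^{-1}$ on gD have a common extension in X, as required. There are countably many triples $(A,D,q)$, so the intersection is comeagre. It is also G-invariant.

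Let x and y lie in the intersection. Consider isomorphisms $f:A\to A'$ between closed sets such that $y\circ f=x|_A$. The empty map is one.

Given such an f and a closed set $D\supseteq A$, extend f to $h\in G$. The pattern $q=(x\circ h^{-1})|_{hD}$ is legal and agrees with y on A′. Since $y\in O(A',hD,q)$, some $g\in G_{(A')}$ has $(y\circ g)|_{hD}=q$. Then $gh|_D$ is an extension of f of the same kind.

The situation is symmetric in x and y. So back-and-forth gives $f\in G$ with $y\circ f=x$. ∎

## 6. Proof of Theorem A

Fix $\tau\in\{0,1\}^{\mathbb N}$ and define codes recursively.

* If $\sigma_n$ is an initial segment of τ and $p_n$ is legal, let $\mathcal C_n$ consist of the words with at most $4t_n$ letters different from $p_n$.
* Otherwise let $\mathcal C_n$ be the full code.

A code of the first kind is flexible: keep the prescribed letters and put $p_n$ everywhere else. Let $X_\tau$ be the resulting subshift, and call its legal patterns *τ-legal*. Proposition 7 gives faithfulness and part 2 of the theorem.

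Basic open subsets of $\prod_\tau X_\tau$ involve finitely many coordinates. So (1) for the product follows from the next claim.

**Claim.** *Let $\tau_1,\dots,\tau_k$ be distinct, and let ν be a probability measure on $\prod_{j\le k}X_{\tau_j}$. Let D be a closed set meeting Ω, and let $p^j$ be a $\tau_j$-legal pattern on D for each j. For every $\varepsilon>0$ there is $g\in G$ with*
$$\nu\{(x^1,\dots,x^k):(x^j\circ g)|_D=p^j\text{ for all }j\}>1-\varepsilon .$$

*Proof.* We use induction on k, the case $k=0$ being trivial. Choose an initial segment σ of $\tau_k$ that is not an initial segment of any other $\tau_j$. Choose $n>2/\varepsilon$ with $(A_n,p_n,\sigma_n)=(D,p^k,\sigma)$, and fix a block B of level n.

For $j<k$, let $q^j$ be the pattern on B that copies $p^j$ onto every cell and is 0 elsewhere. It is $\tau_j$-legal, because the level-n code for $\tau_j$ is full and every smaller block in B lies in a cell. Apply the inductive hypothesis to B and the marginal of ν on the first $k-1$ coordinates. We get $h\in G$ such that, with probability greater than $1-\varepsilon/2$,
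$$x^j\circ h\circ\varphi_{B,i}=p^j\qquad\text{for all }j<k\text{ and all }i\le N_n .$$

Every $x^k\in X_{\tau_k}$ satisfies the block hB. By (6), the equality $x^k\circ h\circ\varphi_{B,i}=p^k$ therefore fails for at most $N_n/n$ indices i. By averaging, there is an index i for which it fails with probability at most $1/n<\varepsilon/2$. Any $g\in G$ extending $h\circ\varphi_{B,i}$ works. ∎

Thus the product is a boundary, and so is each subproduct. For $\tau\ne\tau'$, the graph of an isomorphism $X_\tau\to X_{\tau'}$ would be a proper subflow of the minimal flow $X_\tau\times X_{\tau'}$. So no such isomorphism exists. This proves Theorem A. ∎

## 7. Proof of Corollary B

Let Y be the product of j distinct flows $X_\tau$. View its points as colourings $\Omega\to\{0,1\}^j$. Fix $a\in\Omega$. By Lemma 6, the clopen set $U_i=\{y\in Y:y(a)=i\}$ is non-empty for each of the $2^j$ colours i.

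(1) An amenable subgroup H preserves a probability measure ν on Y. Since Y is a boundary, for each colour i there is $v_i\in Ga$ with $\nu\{y:y(v_i)=i\}>1/2$. The distribution of $y(v)$ depends only on the H-orbit of v. So the vertices $v_i$ lie in $2^j$ different H-orbits, and j is arbitrary.

(2) Identify A with a closed subset of M. A finite union of sets with $\delta=0$ has $\delta=0$, by submodularity. Since A is closed and $\delta(A)>0$, we can therefore choose $a\in A\cap\Omega$. By merging colours, it suffices to treat $k=2^j$. Fix $y\in Y$, and give a closed embedding $f:A\to M$ the colour $y(f(a))$.

For each i, the open sets $\{\nu:\nu(gU_i)>1-\varepsilon\}$, for $g\in G$, cover the compact space of probability measures on Y. Choose a finite set $\Gamma\subseteq G$ that gives a subcover for every i. Let B be a closed set containing all gA with $g\in\Gamma$.

Given π, extend each f in its support to some $\hat f\in G$. Let ν be the image of π under $f\mapsto y\circ\hat f$. For each i, some $g\in\Gamma$ satisfies
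$$\pi\{f:y(f(ga))=i\}=\nu(gU_i)>1-\varepsilon .$$
Take $\eta=g|_A$. ∎

**Remark.** For graphs, the hypothesis $\alpha>1$ is sharp. In the ab initio graph with $\alpha=1$, the set Ω is the union of the acyclic components. These are countably many copies of the tree in which every vertex has infinite degree. The solvable group $\mathbb Z\wr\mathbb Z$ acts vertex-transitively on this tree, which is its Bass–Serre tree as an ascending HNN extension. So the amenable group $(\mathbb Z\wr\mathbb Z)\times\mathbb Z$ acts transitively on Ω, and part 1 of Corollary B fails.

## 8. Proof of Theorem C

Identify $\{0,1\}$ with $\mathbb F_2$. We recursively choose flexible codes that are affine subspaces. At stage n, the set $\Lambda_n$ is then either empty or a coset of a linear subspace V. If it is empty, take the full code; Lemma 6 shows afterwards that this never happens. Otherwise write $N=N_n$ and $t=t_n$.

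Choose N distinct points in a field of characteristic 2 with fewer than 2N elements. Evaluate all polynomials of degree less than 4t at these points, and apply a fixed non-zero $\mathbb F_2$-linear functional to each value. This gives a subspace of $\mathbb F_2^N$ with at most $(2N)^{4t}$ elements. By interpolation, it projects onto any 4t coordinates.

Using one copy of this subspace for each basis vector of V, we obtain a subspace $W\subseteq V^N$. It projects onto any 4t coordinates, and $|W|\le(2N)^{4t|A_n|}$.

Choose $z\in\Lambda_n^N$ uniformly at random. For each $w\in W$, the word $z+w$ is uniform in $\Lambda_n^N$. By Hoeffding's inequality, the frequency of a given letter of $\Lambda_n$ in this word differs from $1/|\Lambda_n|$ by more than $1/n$ with probability at most $2\exp(-2N/n^2)$. By (6) and a union bound, we can choose z so that the code $\mathcal C_n=z+W$ has the following property:

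**(E)** In every word of $\mathcal C_n$, every letter of $\Lambda_n$ has frequency within $1/n$ of $1/|\Lambda_n|$.

This code is affine and flexible. Let X be the resulting subshift. It is faithful by Proposition 7.

*Existence of an invariant measure.* The set X is a coset of a closed subgroup of $\mathbb F_2^\Omega$. The group G acts on $\mathbb F_2^\Omega$ by continuous automorphisms and preserves X. It therefore preserves the normalized Haar measure λ of this coset.

*Minimality and uniqueness.* Let D be a closed set meeting Ω. Let Λ be its set of legal patterns, and let $p\in\Lambda$. There are arbitrarily large n with $A_n=D$. Fix a block B of such a level.

If $n>|\Lambda|$, then (E) shows that every $x\in X$ has $x\circ\varphi_{B,i}=p$ for some i. So every orbit meets the cylinder $[p]$, and X is minimal.

If ν is any invariant probability measure, integrating (E) gives $\bigl|\nu[p]-1/|\Lambda|\bigr|\le1/n$. Letting n grow determines ν on all these cylinders, so $\nu=\lambda$.

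*The comeagre orbit has measure one.* Assume free amalgamation. By Proposition 7, it suffices to show that each $O(A,D,q)$ has measure one. Repeated use of (FA) gives $g_1,g_2,\ldots\in G_{(A)}$ with $g_iD\cap g_jD=A$ for $i\ne j$.

The marginal of λ on $g_iD\cup g_jD$ is uniform on the set of restrictions of points of X. By Lemma 6, these are exactly the pairs of legal patterns that agree on A. Conditional on $x|_A=q|_A$, the events $(x\circ g_i)|_D=q$ are therefore pairwise independent and have the same positive probability. By Chebyshev's inequality, almost surely at least one of them occurs. ∎

## References

[AHL] N. Alon, S. Hoory, N. Linial, *The Moore bound for irregular graphs*, Graphs Combin. 18 (2002), 53–57.

[BS] J. T. Baldwin, N. Shi, *Stable generic structures*, Ann. Pure Appl. Logic 79 (1996), 1–35.

[BGMT] S. Benabbas, K. Georgiou, A. Magen, M. Tulsiani, *SDP gaps from pairwise independence*, Theory Comput. 8 (2012), 269–289.

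[EG] O. Etesami, Z. Ghadernezhad, *Convex Ramsey matrices and non-amenability of automorphism groups of generic structures*, arXiv:1711.02049.

[EHN] D. M. Evans, J. Hubička, J. Nešetřil, *Automorphism groups and Ramsey properties of sparse graphs*, Proc. London Math. Soc. 119 (2019), 515–546; arXiv:1801.01165.

[GKP] Z. Ghadernezhad, H. Khalilian, M. Pourmahdian, *Automorphism groups of generic structures: extreme amenability and amenability*, arXiv:1508.04628.

[HK] F. Hahn, Y. Katznelson, *On the entropy of uniquely ergodic transformations*, Trans. Amer. Math. Soc. 126 (1967), 335–360.

[H] E. Hrushovski, *A new strongly minimal set*, Ann. Pure Appl. Logic 62 (1993), 147–166.

[S] R. Sullivan, *Flows of linear orders on sparse graphs*, Comment. Math. Univ. Carolin. 66 (2025), 87–102; arXiv:2406.04433.

[W] F. O. Wagner, *Relational structures and dimensions*, in: Automorphisms of First-Order Structures, Oxford Univ. Press, 1994, 153–180.
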